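\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathcal H}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\D{\mathcal D}
\def\I{\mathcal I}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\def\p{\partial}
\def\Om{\Omega}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sech}{sech}
\title{Ground States of a Strongly Confined Polaron: A Complete Expansion with Optimal Gevrey Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Pekar functional with a transverse harmonic trap of strength $\Om$. For $\Om\to+\infty$, Wu and Zhang found the ground state energy up to $O(\ln\Om)$ and the limiting profile of the minimizers. We expand the energy and the minimizers to all orders. The expansion runs in powers of $t=\ell^2/\sqrt\Om$, where $\ell\sim\frac18\ln\Om$ is an explicit scale, and each coefficient is a convergent power series in $1/\ell$. The remainder after $N$ terms is at most $C^{N+1}(2N)!\,t^N$, so a suitable truncation has error $O(\exp(-c\,\Om^{1/4}/\ln\Om))$. We also show that the Gevrey order $2$ in this estimate is optimal. In particular, the series for the minimizer diverges for almost every large $\Om$. As consequences, we obtain the energy up to $o(1)$, its first power correction, and the exact rate of convergence to the limiting profile.
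\end{abstract}

\section{Introduction}

In Pekar's model of a large polaron the polarization of the crystal is a classical field. Eliminating this field leaves an electron that attracts itself through the Coulomb kernel; see \cite{Lieb}. If the electron is squeezed into a thin tube, by a trap or by a magnetic field, its motion should become one-dimensional. For Coulomb-type equations in anisotropic traps this reduction was investigated in \cite{BJMZ}. For a polaron in a strong magnetic field it was predicted in \cite{KLS} and proved by Frank and Geisinger \cite{FG}. Partially confined equations with local nonlinearities are treated in \cite{BBJV,HJ}.

We write points of $\R^3$ as $(x,z)\in\R^2\times\R$ and study
\begin{equation}\label{functional}
\mathcal E_\Om(u):=\int_{\R^3}\big(|\nabla u|^2+\Om|x|^2|u|^2\big)-\frac12\int_{\R^3}\Big(\frac1{|\cdot|}*|u|^2\Big)|u|^2
\end{equation}
on the space $\H$ with norm $\|u\|_\H^2=\|\nabla u\|_2^2+\||x|u\|_2^2+\|u\|_2^2$. The ground state energy is
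$$E_\Om:=\inf\{\mathcal E_\Om(u):\ u\in\H,\ \|u\|_2=1\}.$$
A minimizer $u_\Om$ solves
\begin{equation}\label{ele}
-\Delta u_\Om+\Om|x|^2u_\Om-\big(|\cdot|^{-1}*|u_\Om|^2\big)u_\Om=\mu_\Om u_\Om
\end{equation}
for some $\mu_\Om\in\R$, and it is positive up to a constant phase.

The closest earlier work is that of Wu and Zhang \cite{WZ}. By \cite[Theorem 1.1]{WZ}, minimizers exist for every $\Om>0$, and each positive minimizer is, after a translation in $z$, even in $z$ and nonincreasing in $|z|$. We call such a minimizer \emph{centered}. This is the only result of \cite{WZ} that our proofs use. For $\Om\to+\infty$ they prove that centered minimizers are unique, that
\begin{equation}\label{old1}
E_\Om=2\sqrt\Om-\frac1{192}(\ln\Om)^2+\frac1{24}(\ln\Om)(\ln\ln\Om)+O(\ln\Om),
\end{equation}
and that, in $H^1(\R^3)\cap L^\infty(\R^3)$,
\begin{equation}\label{old2}
\widetilde w_\Om:=\Om^{-\frac14}(\ln\Om)^{-\frac12}u_\Om\Big(\Om^{-\frac14}x,\frac z{\ln\Om}\Big)\to\Phi:=\frac{e^{-|x|^2/2}}{4\sqrt\pi}\sech\frac z8 .
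\end{equation}
The magnetic counterpart of \eqref{old1}, with the same order of error, is \cite[Theorem 1.2]{FG}. We are not aware of any published refinement of \eqref{old1}, or of a rate in \eqref{old2}.

To go further we replace $\ln\Om$ by a better longitudinal scale. Let $\gamma$ be Euler's constant and $\zeta$ the Riemann zeta function, and put
$$c_*:=\frac32-\gamma-\ln\pi+\frac{\zeta'(2)}{\zeta(2)}=-0.7919\ldots$$
Define $\ell=\ell(\Om)>0$ and two small parameters by
\begin{equation}\label{par}
8\ell+4\ln\ell=\ln\Om+2\ln2-2\gamma-4c_*,\qquad \delta:=\frac1\ell,\qquad t:=\frac{\ell^2}{\sqrt\Om}.
\end{equation}
Thus $\sqrt t$ is the ratio of the width of the polaron to its length. For a centered minimizer we set
\begin{equation}\label{scaling}
\begin{gathered}
w_\Om(x,z):=\Om^{-\frac14}\ell^{-\frac12}u_\Om\big(\Om^{-\frac14}x,z/\ell\big),\\
J_\Om:=\frac{E_\Om-2\sqrt\Om}{\ell^2},\qquad \nu_\Om:=\frac{\mu_\Om-2\sqrt\Om}{\ell^2}.
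\end{gathered}
\end{equation}
Let $\X:=\H\cap L^\infty(\R^3)$. Our main result is the following.

\begin{Theorem}\label{main}
There are constants $\delta_0,\Om_0,C>0$ and holomorphic functions $W_n$, $J_n$, $\nu_n$ $(n\ge0)$ on the disc $\{|\delta|<\delta_0\}$, with values in $\X$, $\C$, $\C$ respectively, such that
\begin{equation}\label{coef}
\|W_n(\delta)\|_\X+|J_n(\delta)|+|\nu_n(\delta)|\le C^{n+1}(2n)!
\end{equation}
and the following holds. For every $\Om\ge\Om_0$, every centered minimizer and every integer $N\ge0$,
\begin{equation}\label{rem}
\begin{aligned}
\Big\|w_\Om-\sum_{n<N}t^nW_n(\delta)\Big\|_\X&+\Big|J_\Om-\sum_{n<N}t^nJ_n(\delta)\Big|\\
&+\Big|\nu_\Om-\sum_{n<N}t^n\nu_n(\delta)\Big|\le C^{N+1}(2N)!\,t^N,
\end{aligned}
\end{equation}
where $\delta$ and $t$ are given by \eqref{par}. For $N=\lfloor(4eCt)^{-1/2}\rfloor$, the right-hand side is $O\big(\exp(-c\,\Om^{1/4}/\ln\Om)\big)$ with some $c>0$.
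\end{Theorem}

Already the case $N=1$ sums all logarithmic corrections to \eqref{old1} and \eqref{old2} into convergent series in $1/\ell$. The next theorem identifies the first coefficients. We use the notation
$$\psi(x):=\pi^{-\frac12}e^{-|x|^2/2},\qquad g_0(z):=2^{-\frac12}\sech z,\qquad \Lambda:=\ln|i\p_z|-c_* .$$
We write $P$ for the projection onto $\psi$ in the variable $x$, and $Q:=1-P$.

\begin{Theorem}\label{first}
We have $W_0(\delta)=\psi g_\delta$, where $g_\delta$ is a holomorphic branch of even solutions of
\begin{equation}\label{1d}
-g''-4g^3+2\delta\,g\,\Lambda(g^2)=\nu_0(\delta)g,\qquad\int_\R g^2=1,
\end{equation}
passing through $g_0$. Moreover,
$$J_0(\delta)=-\frac13-a_*\delta^2+O(\delta^3),\qquad J_1(0)=-\frac4{15},$$
where $a_*>0$ is given by \eqref{astar}. Put $\theta_\Om:=4\ln\ln\Om-14\ln2+2\gamma+4c_*$. Then, as $\Om\to+\infty$,
\begin{align}
E_\Om&=2\sqrt\Om+\ell^2J_0(1/\ell)-\frac{4\ell^4}{15\sqrt\Om}\big(1+O(1/\ell)\big)\label{new1}\\
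&=2\sqrt\Om-\frac{(\ln\Om-\theta_\Om)^2+8\theta_\Om}{192}-a_*+O\Big(\frac{(\ln\ln\Om)^2}{\ln\Om}\Big),\label{new2}\\
\widetilde w_\Om&=\Phi-\frac{\ln\ln\Om}{\ln\Om}\,(2\Phi+4z\p_z\Phi)+O\Big(\frac1{\ln\Om}\Big)\quad\text{in }\X .\label{new3}
\end{align}
Finally, $\|Qw_\Om\|_2\sqrt\Om/\ln\Om$ converges to a positive constant.
\end{Theorem}

So the exact rate in \eqref{old2} is $\ln\ln\Om/\ln\Om$, whereas the variables separate at the much faster rate $\ln\Om/\sqrt\Om$.

One would like the series in $t$ to converge as well. This is false, and in fact the power of the factorial in Theorem \ref{main} cannot be lowered.

\begin{Theorem}\label{sharp}
For $\delta=0$ and for almost every $\delta\in(0,\delta_0)$,
\begin{equation}\label{order}
\limsup_{n\to\infty}\frac{\ln\|W_n(\delta)\|_2}{n\ln n}=2 .
\end{equation}
In particular, $\sum_nt^nW_n(\delta)$ diverges in $L^2(\R^3)$ for almost every large $\Om$. Moreover, if $(2N)!$ is replaced by $(N!)^p$ with $p<2$, then \eqref{rem} is false for every choice of $C$ and $\Om_0$.
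\end{Theorem}

The optimality concerns the minimizer. We do not decide whether the scalar series $\sum t^nJ_n(\delta)$ diverges, and we make no claim about intermediate values of $\Om$.

We now explain the method. After a Fourier transform in $z$, the Coulomb kernel becomes a Bessel function containing $\ln t$. Relation \eqref{par} trades $\ln t$ for $1/\delta$, which makes the kernel entire in two \emph{independent} variables $(\delta,t)$. The price is that it grows exponentially away from the curve \eqref{par}. We therefore cut off $x$ and the longitudinal frequency at a level $M$. The truncated problem is solved holomorphically for $|t|\lesssim M^{-2}$, in a norm whose width of analyticity in $z$ shrinks linearly in $|x|$. Successive truncations are exponentially close, and this produces the expansion together with \eqref{rem}.

For Theorem \ref{sharp} we extract the most singular part of each coefficient at the complex poles of $\sech z$. The Borel transform of these parts solves a Volterra equation with positive kernels. A Gevrey order below $2$ would make it an entire function of finite order, while positivity forces doubly exponential growth.

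Several ideas come from elsewhere. Implicit scales like $\ell$, and the correction of the delta interaction by a finite-part Coulomb kernel, are known for atoms in strong magnetic fields; see \cite{BSY} and especially Brummelhuis and Duclos \cite{BD}. The coercivity argument of Section \ref{S4} uses the same transverse splitting as \cite{FG,WZ}. The link between exponentially small differences and Gevrey asymptotics is classical \cite{LR}. The study of the most singular terms at a complex pole goes back to Kruskal and Segur \cite{KS} and to \cite{PRG}.

Section \ref{S2} contains the estimates for the rescaled interaction, and Section \ref{S3} solves the truncated problems. Theorems \ref{main}, \ref{first} and \ref{sharp} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

\section{Estimates of the Rescaled Interaction}\label{S2}

Let $H:=-\Delta_x+|x|^2-2$, so that $H\psi=0$ and $H\ge2Q$. A hat denotes the Fourier transform in $z$ alone, $\hat f(x,k)=\int f(x,z)e^{-ikz}dz$. We write $\la k\ra=(1+k^2)^{1/2}$, and $\la\cdot,\cdot\ra_x$ for the pairing in $x$.

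Under \eqref{scaling} we have $\mathcal E_\Om(u)=2\sqrt\Om+\ell^2\I(w)$ for real $w$ with $\|w\|_2=1$, where
$$\I(w):=T(w)-\tfrac12\D(w^2,w^2),\qquad T(w):=\|\p_zw\|_2^2+t^{-1}\la w,Hw\ra,$$
and
\begin{align*}
\D(\rho,\rho')&:=\delta\iint\frac{\rho(x,z)\rho'(y,z')}{\sqrt{t|x-y|^2+(z-z')^2}}\,dx\,dz\,dy\,dz'\\
&=\frac1{2\pi}\iiint2\delta K_0\big(\sqrt t\,|k||x-y|\big)\hat\rho(x,k)\overline{\hat\rho'(y,k)}\,dx\,dy\,dk .
\end{align*}
Here $K_0$, and $I_0$ below, are the modified Bessel functions. Define $\cN(w)$ by $\la\cN(w),\xi\ra=\D(w^2,w\xi)$. Equation \eqref{ele} becomes
\begin{equation}\label{rele}
-\p_z^2w_\Om+t^{-1}Hw_\Om-\cN(w_\Om)=\nu_\Om w_\Om .
\end{equation}

For arbitrary $(\delta,t)\in\C^2$ define
\begin{equation}\label{G}
\begin{gathered}
G(\delta,t;r,k):=\sum_{m\ge0}t^mG_m,\\
G_m:=\frac{(kr/2)^{2m}}{(m!)^2}\Big[4+\delta\big(2h_m+\ln2-\gamma+2c_*-2\ln(|k|r)\big)\Big],
\end{gathered}
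\end{equation}
where $h_m=\sum_{j=1}^m1/j$. We call $(\delta,t)$ \emph{physical} if it is given by \eqref{par}. Put $\omega(r):=|r|^{1/2}+|r|^{-1/2}$.

\begin{Lemma}\label{kernel}
For $|\delta|\le1$ and $t\in\C$,
\begin{equation}\label{Gc}
|G-4|\le C\big(|\delta|+|t|^{1/8}\big)\,\omega(k)\omega(r)\,e^{|t|^{1/2}|k|r}.
\end{equation}
For physical parameters, $G=2\delta K_0(\sqrt t\,|k|r)$ and
\begin{equation}\label{Gp}
|G-4|\le C\delta\big(1+|\ln|k||+|\ln r|\big).
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} Let $Y=|t|^{1/2}|k|r$. Since $h_m\le2\sqrt m$ and $4^{-m}\binom{2m}m\le(\pi m)^{-1/2}$,
$$\sum_{m\ge1}(1+h_m)\frac{(Y/2)^{2m}}{(m!)^2}\le2(\cosh Y-1)\le2Y^{1/4}e^Y .$$
Also $(1+|kr|^{1/4})(1+|\ln|k||+|\ln r|)\le C\omega(k)\omega(r)$. This gives \eqref{Gc}.

For physical parameters, $-\ln t=4\ell-\ln2+\gamma+2c_*$. Inserting this into
$$K_0(Y)=\sum_{m\ge0}\frac{(Y/2)^{2m}}{(m!)^2}\big(h_m-\gamma-\ln(Y/2)\big)$$
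gives $G=2\delta K_0(Y)$. Note that $-2\ln Y=4\ell-2\ln(|k|r)+O(1)$. If $Y\le1$, then $K_0(Y)=-\ln Y+O(1)$, and \eqref{Gp} follows. If $Y>1$, then $K_0(Y)=O(1)$ and $4\ell\le2\ln(|k|r)+O(1)$, so \eqref{Gp} holds again. \qed

\medskip
Replacing $G$ by $4$ gives the local form
$$\D_0(\rho,\rho'):=4\int_\R\Big(\int_{\R^2}\rho\,dx\Big)\Big(\int_{\R^2}\rho'\,dx\Big)dz .$$

\begin{Lemma}\label{form}
For physical parameters and real $f,f_1,\dots,f_4\in\H$,
\begin{gather*}
\D_0(f^2,f^2)\le4\|f\|_2^3\|\p_zf\|_2,\qquad|(\D-\D_0)(f^2,f^2)|\le C\delta\|f\|_2^2\|f\|_\H^2,\\
|\D_0(f_1f_2,f_3f_4)|+\delta^{-1}|(\D-\D_0)(f_1f_2,f_3f_4)|\le C\prod_{i=1}^4\|f_i\|_\H .
\end{gather*}
\end{Lemma}

\noindent{\bf Proof.} Let $n(z)=\int f^2dx$. Then
$$\|n\|_1=\|f\|_2^2,\qquad\|n\|_\infty\le\|f\|_2\|\p_zf\|_2,\qquad\|n'\|_2\le2\|n\|_\infty^{1/2}\|\p_zf\|_2 .$$
This proves the first bound and the multilinear bound for $\D_0$.

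Next suppose that $\hat f\ge0$. We claim that
\begin{equation}\label{major}
\iiint\big(1+|\ln|k||+|\ln|x-y||\big)\widehat{f^2}(x,k)\widehat{f^2}(y,k)\,dx\,dy\,dk\le C\|f\|_2^2\|f\|_\H^2 .
\end{equation}
Splitting at $|k|=1$ shows that the first two terms contribute at most $C(\|n\|_1^2+\|n\|_2\|n'\|_2)$, which is admissible. In the third term we use Plancherel's theorem in $z$ and the inequality $|\ln|x-y||\le\ln_+(1/|x-y|)+|x|+|y|$. Since $\ln_+(1/|\cdot|)\in L^2(\R^2)$ and $\|f\|_{L^4_x}^2\le C\|f\|_{L^2_x}\|\nabla_xf\|_{L^2_x}$, this term is at most
$$C\int_\R n(z)\,\|f\|_{L^2_x}\big(\|\nabla_xf\|_{L^2_x}+\||x|f\|_{L^2_x}\big)dz\le C\|n\|_\infty\|f\|_2\|f\|_\H .$$
This proves \eqref{major}.

Replacing $\hat f$ by $|\hat f|$ preserves the $L^2$ norm and does not increase the $\H$ norm. Hence \eqref{Gp} and \eqref{major} give the second bound. For the multilinear bound, normalize $\|f_i\|_\H=1$ and take $\hat f=\sum_i|\hat f_i|$, so that $|\widehat{f_if_j}|\le\widehat{f^2}$. \qed

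\medskip
We also need a weighted bound for the reduced resolvent $R(\lambda):=(H+\lambda)^{-1}Q$.

\begin{Lemma}\label{resolvent}
If $\lambda\in\C$, $|\lambda|\le1$, and $\phi:\R^2\to[0,\infty)$ is $2$-Lipschitz, then
$$\sup_xe^{\phi}|R(\lambda)f|\le C\sup_xe^{\phi}|f|$$
with an absolute constant $C$.
\end{Lemma}

\noindent{\bf Proof.} By Mehler's formula, with $\varrho=e^{-2s}$, the kernel of $e^{-sH}$ is
\begin{equation}\label{Mehler}
p_s(x,y)=\frac1{\pi(1-\varrho^2)}\exp\Big(-\frac{1-\varrho}{4(1+\varrho)}|x+y|^2-\frac{1+\varrho}{4(1-\varrho)}|x-y|^2\Big).
\end{equation}
For $s\le1$ we have $p_s\le Cs^{-1}e^{-c|x-y|^2/s}$. For $s\ge1$, differentiation in $\varrho$ gives $|p_s-\psi(x)\psi(y)|\le C\varrho\,e^{-c(|x|^2+|y|^2)}$. Therefore
$$\sup_x\int|p_s(x,y)-\psi(x)\psi(y)|\,e^{2|x-y|}dy\le Ce^{-2s}\qquad(s>0).$$
Now use $R(\lambda)=\int_0^\infty e^{-s\lambda}(e^{-sH}-P)\,ds$. \qed

\medskip
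Finally we recall the facts about $g_0$ that we need. It solves $-g_0''+g_0=4g_0^3$. By \cite[Lemma 3.1]{FG},
\begin{equation}\label{Nagy}
\mathcal F(g):=\int_\R(|g'|^2-2|g|^4)\,dz\ge-\tfrac13\|g\|_2^6,\qquad\mathcal F(g_0)=-\tfrac13 .
\end{equation}
By the Euler--Lagrange ODE, $g_0$ is the only nonnegative even minimizer of unit mass. Let $\cL:=-\p_z^2+1-12g_0^2$. By \cite[Propositions 2.8 and 2.9]{W}, the kernel of $\cL$ is spanned by $g_0'$, and $\cL$ is coercive on even functions orthogonal to $g_0$. Consequently,
\begin{equation}\label{coer}
\la h,\cL h\ra\ge c\|h\|_{H^1}^2-C\la h,g_0\ra^2\qquad\text{for real even }h\in H^1(\R).
\end{equation}
Scaling also gives $\cL(g_0+zg_0')=-2g_0$.

\section{Truncated Problems with Complex Parameters}\label{S3}

In this section $\delta$ and $t$ are independent complex numbers in
$$D_M:=\{|\delta|<\delta_0,\ |t|<(16M)^{-2}\},$$
where $M\ge1$ and $\delta_0\le1$ will be fixed below. No constant depends on $M$. We work with complex Borel functions $F(x,k)$ that are even in $k$, and put
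$$(F_1*F_2)(x,k):=\frac1{2\pi}\int F_1(x,q)F_2(x,k-q)\,dq .$$
Let $\mathbf 1_M$ be the indicator function of $\{\max(|x|,|y|,|k|,|q|)\le M\}$, and define
$$N^M(F_1,F_2,F_3)(x,k):=\frac1{2\pi}\iint\mathbf 1_M\,G(\delta,t;|x-y|,q)\,(F_1*F_2)(y,q)\,F_3(x,k-q)\,dy\,dq .$$
We abbreviate $N^M(F)=N^M(F,F,F)$. For physical parameters, $N^\infty(\hat w)$ is the transform of $\cN(w)$.

For $\sigma\in\{\frac1{16},\frac12\}$ we introduce
\begin{gather*}
\sigma_M(x):=\sigma\big(2-\min(|x|/M,1)\big),\qquad\varphi(x,k):=\sigma_M(x)|k|+2\sigma|x|,\\
\|F\|_{M,\sigma}:=\sup_{x,k}\,\la k\ra^2e^{\varphi(x,k)}|F(x,k)| .
\end{gather*}
The decrease of $\sigma_M$ compensates for the growth of the kernel.

\begin{Lemma}\label{tri}
Let $(\delta,t)\in D_M$ and $\|F_i\|_{M,\sigma}\le1$. Where $\mathbf 1_M=1$, we have
\begin{equation}\label{integrand}
\begin{aligned}
&e^{|t|^{1/2}|q||x-y|}\,\big|(F_1*F_2)(y,q)F_3(x,k-q)\big|\\
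&\qquad\le C\la q\ra^{-2}\la k-q\ra^{-2}e^{-\sigma_M(x)(|q|+|k-q|)-2\sigma(|x|+|y|)} .
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{NM}
|N^M(F_1,F_2,F_3)(x,k)|\le C\la x\ra^{1/2}\la k\ra^{-3/2}e^{-\varphi(x,k)} .
\end{equation}
If $G$ is replaced by $G-4$, then \eqref{NM} holds with an extra factor $|\delta|+M^{-1/4}$.
\end{Lemma}

\noindent{\bf Proof.} Since $\la\cdot\ra^{-2}*\la\cdot\ra^{-2}\le C\la\cdot\ra^{-2}$, we have
$$|(F_1*F_2)(y,q)|\le C\la q\ra^{-2}e^{-\sigma_M(y)|q|-4\sigma|y|}.$$
As $|t|^{1/2}\le\sigma/M$ and $|x|,|y|,|q|\le M$,
\begin{align*}
|t|^{1/2}|q||x-y|-\sigma_M(y)|q|-4\sigma|y|&\le-\sigma_M(x)|q|+\frac{2\sigma|q||y|}M-4\sigma|y|\\
&\le-\sigma_M(x)|q|-2\sigma|y| .
\end{align*}
This proves \eqref{integrand}. The other claims follow from \eqref{Gc} and the bounds
$$\int\omega(q)\la q\ra^{-2}\la k-q\ra^{-2}dq\le C\la k\ra^{-3/2},\qquad\int\omega(|x-y|)e^{-2\sigma|y|}dy\le C\la x\ra^{1/2}.\eqno\qed$$

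To compare different truncations we use the fixed Banach space $\Y\subset\X$ of functions even in $z$ with finite norm
$$\|w\|_\Y:=\|w\|_\H+\sup_{x,k}e^{(|x|+|k|)/16}|\hat w(x,k)| .$$

\begin{Proposition}\label{trunc}
There are $\delta_0>0$ and $M_0\ge1$ such that for every $M\ge M_0$ there is a holomorphic map $(W^M,\nu^M):D_M\to\Y\times\C$, real for real $(\delta,t)$, for which $F^M:=\widehat{W^M}$ solves
\begin{equation}\label{teq}
HF^M=t\big[N^M(F^M)-(k^2-\nu^M)F^M\big],\qquad\int_{\R^3}(W^M)^2=1 .
\end{equation}
Put $J^M:=\nu^M+\frac1{4\pi}\iint N^M(F^M)F^M\,dx\,dk$. Then:

{\rm(i)} On $D_M$ we have $\|W^M\|_{H^2}+|J^M|\le C$ and
$$\|W^M-\psi g_0\|_\Y+|\nu^M+1|\le C(|\delta|+M^{-1/4}).$$

{\rm(ii)} On $D_{2M}$ we have
$$\|W^{2M}-W^M\|_\Y+|\nu^{2M}-\nu^M|+|J^{2M}-J^M|\le Ce^{-M/20}.$$

{\rm(iii)} For physical $(\delta,t)\in D_M$, the residual
$$r^M:=-\p_z^2W^M+t^{-1}HW^M-\cN(W^M)-\nu^MW^M$$
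satisfies $\|r^M\|_2\le Ce^{-M/8}$.
\end{Proposition}

\noindent{\bf Proof.} {\it Step 1. The equation.} Fix $\sigma\in\{\frac1{16},\frac12\}$. Let $Y_\sigma$ be the space of even functions $f(k)$ with norm $\sup\la k\ra^2e^{2\sigma|k|}|f(k)|$. Since $\hat g_0=2^{-1/2}\pi\sech(\pi k/2)$, we have $\hat g_0\in Y_\sigma$. Let $\mathcal B_{M,\sigma}$ be the space of triples $Z=(f,\nu,\eta)$ with norm
$$\|Z\|:=\|f\|_{Y_\sigma}+|\nu|+M^{1/2}\|\eta\|_{M,\sigma}.$$
Write $F=\psi f+\eta$, so that $\|F\|_{M,\sigma}\le C\|Z\|$, and let $Z_0=(\hat g_0,-1,0)$. On the ball $\|Z-Z_0\|\le\frac12$ we have $|k^2-\nu|\ge k^2+\frac12$. There we define
\begin{align*}
\mathcal T_M(Z)&:=\Big(f-\frac{\la\psi,N^M(F)\ra_x}{k^2-\nu},\ \int(F*F)(x,0)\,dx-1,\ \eta-tR\big(t(k^2-\nu)\big)N^M(F)\Big),\\
\mathcal S(Z)&:=\Big(f-\frac{4f*f*f}{k^2-\nu},\ (f*f)(0)-1,\ \eta\Big).
\end{align*}
Note that $N^M(F)$ vanishes for $|k|>M$, and that $|t(k^2-\nu)|\le1$ for $|k|\le M$. A zero of $\mathcal T_M$ solves \eqref{teq}. Also $\mathcal S(Z_0)=0$.

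\smallskip
{\it Step 2. We show that on this ball}
\begin{equation}\label{TS}
\|\mathcal T_M(Z)-\mathcal S(Z)\|\le C(|\delta|+M^{-1/4}).
\end{equation}
For the first component we must bound $\sup_ke^{2\sigma|k|}|\la\psi,N^M(F)\ra_x-4f*f*f|$. If $|k|\le M$, then $\varphi(x,k)\ge2\sigma|k|$. So by Lemma \ref{tri}, replacing $G$ by $4$ costs $C(|\delta|+M^{-1/4})$, and then replacing $F$ by $\psi f$ costs $CM^{-1/2}$. Removing the cutoffs in $k$ and $q$ costs $CM^{-2}$, because of the factors $\la k\ra^{-2}$ and $\la q\ra^{-2}$. Removing those in $x$ and $y$ costs $Ce^{-M^2}$. What remains is $4f*f*f$.

The second components differ by $O(M^{-1/2})$.

For the third, \eqref{NM} and the cutoffs give $\|N^M(F)\|_{M,\sigma}\le CM$. For $|k|\le M$ the function $\varphi(\cdot,k)$ is $3\sigma$-Lipschitz. By Lemma \ref{resolvent}, the third component therefore contributes at most $CM^{1/2}|t|M\le CM^{-1/2}$. This proves \eqref{TS}.

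The map $\mathcal T_M$ is bounded, and it is holomorphic in $(\delta,t,Z)$ at each point $(x,k)$. Hence it is holomorphic with values in $\mathcal B_{M,\sigma}$.

\smallskip
{\it Step 3. Solution.} The derivative $A=D\mathcal S(Z_0)$ is the identity on $\eta$. On $Y_\sigma\times\C$ it acts by
$$(\hat h,\nu')\mapsto\Big(\hat h-\frac{12\,\widehat{g_0^2}*\hat h+\nu'\hat g_0}{k^2+1},\ 2\int g_0h\Big).$$
The function $(k^2+1)^{-1}(\widehat{g_0^2}*\hat h)$ and its derivative are bounded by $C\la k\ra^{-4}e^{-2\sigma|k|}\|\hat h\|_{Y_\sigma}$. By the Arzel\`a--Ascoli theorem, the map above is a compact perturbation of the identity.

An element of its kernel satisfies $\cL h=\nu'g_0$ and $\int g_0h=0$. Pairing with $g_0+zg_0'$ gives $\nu'/2=-2\int g_0h=0$. Then $h=0$, since $h$ is even. So $A$ is invertible, with a bound independent of $M$.

By \eqref{TS} and Cauchy's estimate, there are $\rho,\delta_0>0$ and $M_0$ such that, for $M\ge M_0$, the map $Z\mapsto Z-A^{-1}\mathcal T_M(Z)$ is a $\frac12$-contraction of the ball $\|Z-Z_0\|\le\rho$. Its fixed point $Z^M$ is holomorphic on $D_M$ and real for real parameters. Moreover,
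\begin{equation}\label{stab}
\|Z^M-Z_0\|\le C(|\delta|+M^{-1/4}),\qquad\|Z-Z^M\|\le C\|\mathcal T_M(Z)\|\ \text{ if }\|Z-Z_0\|\le\rho .
\end{equation}
The norm of $\mathcal B_{M,1/2}$ dominates those of $\mathcal B_{M,1/16}$ and $\mathcal B_{M/2,1/16}$. Decrease $\delta_0$ and increase $M_0$ if necessary. Then the fixed points for the two values of $\sigma$ coincide, and $Z^{2M}$ lies in the $\rho$-ball of $\mathcal B_{M,1/16}$.

By \eqref{teq} and \eqref{NM}, $HF^M$ is bounded and holomorphic with values in $L^2$. Now use \eqref{stab} together with
\begin{equation}\label{interp}
\|w\|_\H^2=3\|w\|_2^2+\|\p_zw\|_2^2+\la w,Hw\ra,\qquad\la w,Hw\ra\le\|Qw\|_2\|Hw\|_2,
\end{equation}
and the standard bound $\|\Delta_xw\|_2\le C(\|Hw\|_2+\|w\|_2)$. This gives (i) and holomorphy in $\Y$.

\smallskip
{\it Step 4. Removing a cutoff.} Let $(\delta,t)\in D_{2M}$ and put $\Delta:=N^{2M}(F^{2M})-N^M(F^{2M})$. Let $S=|q|+|k-q|+|x|+|y|$. By \eqref{Gc} and \eqref{integrand} with $(2M,\frac12)$, the integrand of $\Delta$ is at most $C\omega(q)\omega(|x-y|)e^{-S/2}$. It vanishes unless $S>M$, and in that case
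$$e^{-S/2}\le e^{-M/8}e^{-(|x|+|k|)/4}e^{-S/8}.$$
Hence
\begin{equation}\label{tail}
|\Delta(x,k)|\le Ce^{-M/8}e^{-(|x|+|k|)/4}.
\end{equation}
Since $\mathcal T_{2M}(Z^{2M})=0$,
$$\mathcal T_M(Z^{2M})=\Big(\frac{\la\psi,\Delta\ra_x}{k^2-\nu^{2M}},\ 0,\ tR\big(t(k^2-\nu^{2M})\big)\Delta\Big).$$
By \eqref{tail}, Lemma \ref{resolvent} and \eqref{stab}, we get $\|Z^{2M}-Z^M\|\le CM^{1/2}e^{-M/8}$ in $\mathcal B_{M,1/16}$. With \eqref{interp}, this proves (ii) for $W$ and $\nu$. For $J$ we use in addition \eqref{NM} with $\sigma=\frac1{16}$, and \eqref{tail}.

Finally, for physical parameters $\widehat{r^M}=N^M(F^M)-N^\infty(F^M)$. Now $|G|\le C\omega(q)\omega(|x-y|)$ everywhere by \eqref{Gp}, and $|F^M|\le C\la k\ra^{-2}e^{-|k|/2-|x|}$. So the argument for \eqref{tail} applies to $\widehat{r^M}$, which gives (iii). \qed

\section{Expansion of the Minimizers as $\Om\to+\infty$}\label{S4}

In this section the parameters are physical. We first locate the minimizers. The convergence in the next lemma is essentially \eqref{old2}; we include a short proof in our scaling.

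\begin{Lemma}\label{compact}
Uniformly over centered minimizers, $w_\Om\to\psi g_0$ in $\H$ as $\Om\to+\infty$, and $\|w_\Om\|_{H^2}\le Ct^{-1/2}$.
\end{Lemma}

\noindent{\bf Proof.} Write $w=w_\Om$. Lemma \ref{form} and \eqref{interp} give
$$(1-C\delta)T(w)-2T(w)^{1/2}-C\delta\le\I(w)\le\I(\psi g_0)=-\tfrac13+O(\delta).$$
Thus $T(w)\le C$, and $2\|Qw\|_2^2\le\la w,Hw\ra\le Ct$.

Let $g=\la\psi,w\ra_x$ and $n=\int w^2dx$. Then $\|g\|_2\to1$ and $\|n-g^2\|_2^2\le\|n\|_\infty\|Qw\|_2^2\to0$. By Lemma \ref{form} again,
$$\|\p_zQw\|_2^2+\mathcal F(g)\le-\tfrac13+o(1).$$
In view of \eqref{Nagy}, $Qw\to0$ in $\H$ and $\mathcal F(g)\to-\frac13$.

The functions $g$ are bounded in $H^1(\R)$, even, and nonincreasing in $|z|$, so $g^2\le1/(2|z|)$. Along any sequence $\Om\to+\infty$, a subsequence therefore converges weakly in $H^1$ and strongly in $L^4$. By \eqref{Nagy} the limit is a minimizer of unit mass, so it equals $g_0$. The norms converge, hence the convergence is strong in $H^1$.

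By Hardy's inequality, $|\cN(w)|\le Ct^{-1/2}|w|$. Also $\nu_\Om=\I(w)-\frac12\D(w^2,w^2)$ is bounded. The operators $-\p_z^2$ and $H$ are nonnegative and commute, so \eqref{rele} gives $\|\p_z^2w\|_2+\|Hw\|_2\le Ct^{-1/2}$. The $H^2$ bound follows. \qed

\begin{Proposition}\label{compare}
Let $\Om$ be large and let $M$ satisfy $(64M)^{-2}\le t<(32M)^{-2}$. Then every centered minimizer satisfies
$$\|w_\Om-W^M\|_\X+|J_\Om-J^M|+|\nu_\Om-\nu^M|\le Ce^{-M/40}.$$
\end{Proposition}

\noindent{\bf Proof.} Put $V=W^M$ and $\xi=w_\Om-V$. Both functions are real and even in $z$, and $\|V\|_2=1$. By Proposition \ref{trunc}(i) and Lemma \ref{compact}, we have $V\to\psi g_0$ and $\xi\to0$ in $\H$, and $\nu^M\to-1$. Expanding $\I-\nu^M\|\cdot\|_2^2$ at $V$ gives
\begin{equation}\label{Taylor}
0\ge\I(w_\Om)-\I(V)=2\la r^M,\xi\ra+\mathfrak q(\xi)-2\D(V\xi,\xi^2)-\tfrac12\D(\xi^2,\xi^2),
\end{equation}
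where
$$\mathfrak q(\xi):=T(\xi)-\nu^M\|\xi\|_2^2-\D(V^2,\xi^2)-2\D(V\xi,V\xi).$$
By Lemma \ref{form}, the last two terms of \eqref{Taylor} are $o(1)\|\xi\|_\H^2$. Up to an error of the same size, we may replace $(\D,V,\nu^M)$ by $(\D_0,\psi g_0,-1)$ in $\mathfrak q$. Writing $\xi=\psi h+Q\xi$ and using $4g_0^2\le2$, we find
$$\mathfrak q(\xi)\ge\la h,\cL h\ra+T(Q\xi)-\|Q\xi\|_2^2-o(1)\|\xi\|_\H^2 .$$
The normalizations give $\la\xi,V\ra=-\frac12\|\xi\|_2^2$, so $\la h,g_0\ra=o(1)\|\xi\|_2$. By \eqref{coer}, $H\ge2Q$ and $t\to0$, we conclude that $\mathfrak q(\xi)\ge c\|\xi\|_\H^2$.

Now \eqref{Taylor} and Proposition \ref{trunc}(iii) yield
$$\|\xi\|_\H\le Ce^{-M/8},\qquad0\le\I(V)-J_\Om\le Ce^{-M/4}.$$
Pairing the definition of $r^M$ with $V$ gives
$$J^M=\I(V)-\tfrac12\la r^M,V\ra,\qquad\nu^M=\I(V)-\tfrac12\D(V^2,V^2)-\la r^M,V\ra .$$
Since $\nu_\Om=J_\Om-\frac12\D(w_\Om^2,w_\Om^2)$, the bounds for $J$ and $\nu$ follow from Lemma \ref{form}. Finally,
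$$\|\xi\|_\infty\le C\|\xi\|_2^{1/4}\|\xi\|_{H^2}^{3/4}\le CM^{3/4}e^{-M/32}\le Ce^{-M/40}.\eqno\qed$$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Let $M_j=2^jM_0$ and $r_j=(16M_j)^{-2}$, and write $\mathbf U^M=(W^M,J^M,\nu^M)$. Put $\Delta_0=\mathbf U^{M_0}$ and $\Delta_j=\mathbf U^{M_j}-\mathbf U^{M_{j-1}}$ for $j\ge1$. By Proposition \ref{trunc}, $\Delta_j$ is holomorphic on $D_{M_j}$ with values in $\Y\times\C^2$, and its norm is at most $Ce^{-M_j/40}$. Expand $\Delta_j=\sum_nt^n\Delta_{j,n}(\delta)$. Cauchy's estimate gives
$$\|\Delta_{j,n}(\delta)\|\le Ce^{-M_j/40}r_j^{-n}.$$
Since $M^{2n}\le80^{2n}(2n)!\,e^{M/80}$, we have
\begin{equation}\label{sum}
\sum_{j\ge0}e^{-M_j/40}r_j^{-n}\le C^{n+1}(2n)! .
\end{equation}
We define $\mathbf U_n=(W_n,J_n,\nu_n):=\sum_j\Delta_{j,n}$. This function is holomorphic for $|\delta|<\delta_0$ and satisfies \eqref{coef}, even with $\Y$ in place of $\X$.

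For large $\Om$, choose $i$ with $r_i/16\le t<r_i/4$, and put $\mathbf U_\Om=(w_\Om,J_\Om,\nu_\Om)$. Then
$$\mathbf U_\Om-\sum_{n<N}t^n\mathbf U_n=\big(\mathbf U_\Om-\mathbf U^{M_i}\big)+\sum_{j\le i}\sum_{n\ge N}t^n\Delta_{j,n}-\sum_{j>i}\sum_{n<N}t^n\Delta_{j,n}.$$
By Proposition \ref{compare}, the first term has norm at most $Ce^{-M_i/40}\le Ce^{-M_i/40}(16t/r_i)^N$. For $j\le i$ we have $t/r_j<\frac14$, so the inner sum is at most $Ce^{-M_j/40}(t/r_j)^N$. For $j>i$ we have $4t/r_j\ge1$, so the inner sum is at most $CNe^{-M_j/40}(4t/r_j)^N$. Summing with \eqref{sum} proves \eqref{rem}.

For the stated choice of $N$ we have $C^N(2N)!\,t^N\le(4CN^2t)^N\le e^{-N}$. Since $t^{-1/2}=\Om^{1/4}/\ell$, the last claim follows. \qed

\section{Computation of the First Coefficients}\label{S5}

Let $\cN_m$ be defined like $\cN$, with the kernel $G_m$ of \eqref{G}. Consider the formal series $W=\sum t^nW_n(\delta)$, $\nu=\sum t^n\nu_n(\delta)$ and $J=\sum t^nJ_n(\delta)$. They satisfy
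\begin{equation}\label{formal}
\begin{gathered}
HW=t\Big[(\p_z^2+\nu)W+\sum_{m\ge0}t^m\cN_m(W)\Big],\qquad\int W^2=1,\\
J=\nu+\frac12\sum_{m\ge0}t^m\int\cN_m(W)W .
\end{gathered}
\end{equation}
Indeed, each Taylor coefficient in $t$ of $\mathbf U^{M_j}$ converges in $\Y\times\C^2$ to the corresponding $\mathbf U_n$. At each order, \eqref{teq} and the definition of $J^M$ involve finitely many kernels, and $|G_m|\le C_m\omega(k)\omega(r)|kr|^{2m}$. The exponential weight in $\Y$ lets us pass to the limit by dominated convergence. Proposition \ref{trunc}(i) also gives $W_0(0)=\psi g_0$ and $\nu_0(0)=-1$.

\medskip
\noindent{\bf Proof of Theorem \ref{first}.} {\it Step 1. The effective equation.} At order $t^0$, \eqref{formal} gives $HW_0=0$, so $W_0=\psi g_\delta$ with $\int g_\delta^2=1$. Under the measure $\psi(x)^2\psi(y)^2dx\,dy$, the variable $|x-y|^2/2$ has the standard exponential law. Hence $|x-y|^2$ has mean $2$ and $\ln|x-y|^2$ has mean $\ln2-\gamma$. The mean of $G_0$ is therefore $4-2\delta(\ln|k|-c_*)$. Projecting the order $t^1$ of \eqref{formal} onto $\psi$ gives \eqref{1d}. It follows that
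$$J_0(\delta)=\mathcal F(g_\delta)+\delta\int g_\delta^2\Lambda(g_\delta^2),\qquad J_0'(\delta)=\int g_\delta^2\Lambda(g_\delta^2).$$

\smallskip
{\it Step 2. The function $J_0$.} We have $\widehat{g_0^2}(k)=(\pi k/2)/\sinh(\pi k/2)$, and
$$\int_0^\infty\frac{y^s}{\sinh^2y}\,dy=2^{1-s}\Gamma(s+1)\zeta(s)\qquad(s>1).$$
Take the logarithmic derivative at $s=2$. It shows that the mean of $\ln|k|$ with respect to $|\widehat{g_0^2}|^2dk$ is $c_*$. Thus $J_0(0)=-\frac13$ and $J_0'(0)=0$.

Let $h=\p_\delta g_\delta|_{\delta=0}$. Differentiating \eqref{1d} shows that $h$ is the unique even solution of
$$\cL h+2g_0\Lambda(g_0^2)\in\R g_0,\qquad\la h,g_0\ra=0 .$$
Hence $\frac12J_0''(0)=2\la g_0h,\Lambda(g_0^2)\ra=-a_*$, where
\begin{equation}\label{astar}
a_*:=\la h,\cL h\ra .
\end{equation}
The nonzero $L^2$ function $\Lambda(g_0^2)$ is not constant, so $h\ne0$. By \eqref{coer}, $a_*>0$.

\smallskip
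{\it Step 3. The order $t$.} Applying $Q$ to the order $t^1$ of \eqref{formal} gives
\begin{equation}\label{QW1}
QW_1(\delta)=-2\delta\,g_\delta^3\,H^{-1}Q\big[\psi\,(\ln|\cdot|*\psi^2)\big].
\end{equation}
In particular $W_1(0)=\psi g_1$ for some $g_1$, and the mass constraint gives $\la g_1,g_0\ra=0$. Pairing \eqref{formal} with $W$, we get
$$J=\int(\p_zW)^2+t^{-1}\int WHW-\frac12\sum_mt^m\int\cN_m(W)W .$$
At $\delta=0$ the middle term is $O(t^3)$. The terms linear in $g_1$ cancel, because $g_0$ is a constrained critical point of $\mathcal F$. Since $G_1=k^2r^2$ at $\delta=0$,
$$J_1(0)=-\int_\R\big((g_0^2)'\big)^2dz=-\int_\R\sech^4z\,\tanh^2z\,dz=-\frac4{15}.$$

\smallskip
{\it Step 4. Consequences.} Formula \eqref{new1} is \eqref{rem} with $N=2$. The same estimate and \eqref{QW1} give the claim about $Qw_\Om$, because $\ln|\cdot|*\psi^2$ is not constant and $\delta t=\ell/\sqrt\Om$. Iterating \eqref{par} yields
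$$8\ell=\ln\Om-\theta_\Om+\frac{4\theta_\Om}{\ln\Om}+O\Big(\frac{\theta_\Om^2}{(\ln\Om)^2}\Big).$$
Inserting this into $E_\Om=2\sqrt\Om-\ell^2/3-a_*+O(1/\ell)$ gives \eqref{new2}.

Finally, $\widetilde w_\Om(x,z)=\lambda^{1/2}w_\Om(x,\lambda z)$ with
$$\lambda=\frac\ell{\ln\Om}=\frac18\Big(1-\frac{4\ln\ln\Om}{\ln\Om}\Big)+O\Big(\frac1{\ln\Om}\Big),$$
and $w_\Om=\psi g_0+O(\delta)$ in $\X$. Expanding in $\lambda$ around $\frac18$ gives \eqref{new3}. \qed

\section{Optimality of the Gevrey Order}\label{S6}

Until the last step of this section we take $\delta=0$. All coefficients are then real, and \eqref{formal} reads
\begin{equation}\label{f0}
\begin{gathered}
HW=t\big[(\p_z^2+\nu)W+4W\,\mathcal U_t(W^2)\big],\\
\mathcal U_t\rho:=\sum_{m\ge0}\frac{t^m(-\p_z^2)^m}{4^m(m!)^2}\int|x-y|^{2m}\rho(y,z)\,dy .
\end{gathered}
\end{equation}
It is convenient to fix the frequency instead of the mass. Write $\nu=-\lambda^2$ with a formal series $\lambda=1+O(t)$, and put
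\begin{equation}\label{V}
\tau:=\lambda^2t,\qquad V(x,z;\tau)=\sum_n\tau^nV_n(x,z):=\sqrt2\,\lambda^{-1}W(x,z/\lambda;t).
\end{equation}
The dilation is defined by Taylor's formula in $z$. So each $V_n$ is even in $z$ and is a finite combination of the functions $z^j\p_z^jW_m$. In particular it grows at most polynomially in $z$. We have $V_0=\psi X$ with $X:=\sech z$, and
\begin{equation}\label{f1}
HV=\tau\big[(\p_z^2-1)V+2V\,\mathcal U_\tau(V^2)\big].
\end{equation}

\begin{Lemma}\label{poly}
Each $V_n$ belongs to
$$\mathcal P_n:=\operatorname{span}\{\psi|x|^{2i}X^{2j+1}:\ 0\le i,j\le n\}.$$
Let $(2n)!\,\beta_n(x)$ be the coefficient of $X^{2n+1}$ in $V_n$. Then $B(\kappa):=\sum_n\beta_n\kappa^{2n}$ satisfies $B(0)=\psi$ and, as a formal series,
\begin{equation}\label{Volterra}
\begin{gathered}
(H+\kappa^2)B(\kappa)=2\int_0^\kappa\alpha(\mu)\,I_0(\mu|x|)\,B(\kappa-\mu)\,d\mu,\\
\alpha(\kappa):=\int_0^\kappa\big\la B(\mu),I_0(\kappa|\cdot|)B(\kappa-\mu)\big\ra_x\,d\mu .
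\end{gathered}
\end{equation}
\end{Lemma}

\noindent{\bf Proof.} We use the identities
$$\p_z^2X^j=j^2X^j-j(j+1)X^{j+2},\qquad\cL X^j=(1-j^2)X^j+\big(j(j+1)-6\big)X^{j+2}.$$
The second shows that $\cL$ maps the span of $X,X^3,\dots,X^{2n+1}$ bijectively onto the span of $X^3,X^5,\dots,X^{2n+3}$.

Assume that $V_m\in\mathcal P_m$ for $m<n$. The order $\tau^n$ of \eqref{f1} gives $HV_n\in\mathcal P_n$, and hence $QV_n\in\mathcal P_n$. Let $v_n=\la\psi,V_n\ra_x$. Projecting the order $\tau^{n+1}$ onto $\psi$ shows that $\cL v_n$ lies in the span of $X^3,\dots,X^{2n+3}$. The equation $\cL v=0$ has no nonzero even solution of polynomial growth. Therefore $v_n$ is in the span of $X,\dots,X^{2n+1}$, and $V_n\in\mathcal P_n$.

Now compare the coefficients of $\tau^nX^{2n+1}$ in \eqref{f1}, using the correspondence $X^{j+1}\mapsto\kappa^j/j!$. It turns products into convolutions over $[0,\kappa]$. On top-degree terms it turns $-\p_z^2$ into multiplication by $\kappa^2$. Hence $\mathcal U_\tau$ becomes the integral operator with kernel $I_0(\kappa|x-y|)$. All $\beta_n$ are radial, and the average of $I_0(\kappa|x-y|)$ over the direction of $y$ is $I_0(\kappa|x|)I_0(\kappa|y|)$. This gives \eqref{Volterra}. \qed

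\medskip
We will need a moment bound. If $f/\psi$ is a polynomial of degree at most $d$, then $\sum_i\|x_if\|_2^2\le\la f,(H+2)f\ra\le(2d+2)\|f\|_2^2$. Iterating, we obtain for $d=2n$ that
\begin{equation}\label{moment}
\||x|^jf\|_2\le2^{n+j}\sqrt{j!}\,\|f\|_2,\qquad\text{and hence}\qquad\|e^{b|x|}f\|_2\le C_b2^n\|f\|_2 .
\end{equation}

We say that a series $\sum c_nt^n$ is of class $\mathcal G_p$ if $\|c_n\|\le C^{n+1}(n!)^p$ for some $C$. For $p\ge1$ this class is stable under products, reciprocals, composition and inversion of series. These classical facts follow from Lagrange's inversion formula and the inequalities $i!\,j!\le(i+j)!$ and $j!\,n_1!\cdots n_j!\le(n_1+\dots+n_j)!$ for $n_1,\dots,n_j\ge1$.

\begin{Lemma}\label{finite}
If $W$ is of class $\mathcal G_p$ in $L^2(\R^3)$ for some $p<2$, then $B$ is an entire function of finite order with values in $L^2(\R^2)$.
\end{Lemma}

\noindent{\bf Proof.} We may assume $p\ge0$. Let $p'=1+p/2\in[1,2)$. By the Cauchy--Schwarz inequality and the bound \eqref{coef} in $\Y$,
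$$\|e^{|k|/64}\hat W_n\|_2\le\|\hat W_n\|_2^{1/2}\|e^{|k|/32}\hat W_n\|_2^{1/2}\le C^{n+1}(n!)^{p'}.$$
So $W_n$ extends holomorphically in $z$, and
\begin{equation}\label{strip}
\sup_{|\operatorname{Im}z|\le1/128}\|W_n(\cdot,z)\|_{L^2_x}\le C^{n+1}(n!)^{p'}.
\end{equation}
Inverting \eqref{V} shows that $W_n(\cdot,z)/\psi$ is a polynomial of degree at most $2n$. Thus \eqref{moment} applies to $W_n(\cdot,z)$.

We next show that $\nu\in\mathcal G_{p'}$. Pairing \eqref{f0} with $\psi$ at $z=0$ gives
$$\nu\,\la\psi,W\ra_x=-\big\la\psi,\p_z^2W+4W\,\mathcal U_t(W^2)\big\ra_x .$$
Consider the term of order $n=i+j+l+m$ built from $W_i$, $W_j$, $W_l$ and the $m$-th term of $\mathcal U_t$. By Cauchy's estimate, the $2m$ derivatives cost $C^m(2m)!$. By \eqref{moment}, the factor $|x-y|^{2m}\le4^m(|x|^{2m}+|y|^{2m})$ costs $C^nm!$. After division by $(m!)^2$, the term is at most
$$C^{n+1}m!\,(i!\,j!\,l!)^{p'}\le C^{n+1}(n!)^{p'}.$$
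Since $\la\psi,W_0\ra_x\neq0$ at $z=0$, we conclude that $\nu\in\mathcal G_{p'}$. Then $\lambda^{-1}$ and the inverse series $t(\tau)$ are also of class $\mathcal G_{p'}$.

Now
$$V=\sqrt2\,\lambda^{-1}\sum_{j\ge0}(\lambda^{-1}-1)^j\,\frac{z^j\p_z^jW}{j!}.$$
For $0\le z\le1$, Cauchy's estimate bounds the $L^2_x$ norm of $z^j\p_z^jW_n/j!$ by $128^j$ times the right-hand side of \eqref{strip}. The stability properties of $\mathcal G_{p'}$, applied to majorant series, give
$$\sup_{0\le z\le1}\|V_n(\cdot,z)\|_{L^2_x}\le C^{n+1}(n!)^{p'}.$$
By Lemma \ref{poly}, $V_n$ is a polynomial of degree at most $2n+1$ in $X\in[\sech1,1]$. By Chebyshev's extremal property, its leading coefficient is at most $C^{n+1}$ times its supremum. Therefore $\|\beta_n\|_2\le C^{n+1}(n!)^{p'-2}$, and $p'<2$ proves the lemma. \qed

\begin{Lemma}\label{infinite}
The series $B$ is not an entire function of finite order with values in $L^2(\R^2)$.
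\end{Lemma}

\noindent{\bf Proof.} Suppose that $B$ is entire. By \eqref{moment} and $\|H\beta_n\|_2\le4n\|\beta_n\|_2$, it is also entire with values in every exponentially weighted $L^2$ space and in the domain of $H$, which embeds in $L^\infty$. So \eqref{Volterra} holds for all $\kappa$. For $\kappa>0$, the operator $(H+\kappa^2)^{-1}$ has a positive kernel by \eqref{Mehler}.

\smallskip
{\it Step 1. Positivity.} We have $\alpha(\kappa)=\kappa+O(\kappa^3)$. Let $K>0$ be such that $\alpha>0$ on $(0,K)$. We claim that $B\ge0$ on $[0,K]$. Let $B_-$ be the negative part of $B$, and put
$$m(\kappa):=\int_{\R^2}B_-(\kappa)\,\psi\,e^{(K-\kappa)|x|}dx\qquad(0<\kappa\le K).$$
Mehler's formula can be written as
$$e^{-sH}(\psi f)(x)=\psi(x)\int f\big(\varrho x+\sqrt{1-\varrho^2}\,y\big)\psi(y)^2dy .$$
It implies $(H+\kappa^2)^{-1}(\psi e^{b|x|})\le C_K\kappa^{-2}\psi e^{b|x|}$ for $0\le b\le K$. By \eqref{Volterra},
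$$B_-(\kappa)\le2(H+\kappa^2)^{-1}\int_0^\kappa\alpha(\mu)I_0(\mu|x|)B_-(\kappa-\mu)\,d\mu .$$
Using $I_0(\mu|x|)\le e^{\mu|x|}$ and $\alpha(\mu)\le C_K\mu$, we obtain
\begin{equation}\label{Gronwall}
m(\kappa)\le C_K\kappa^{-2}\int_0^\kappa\mu\,m(\kappa-\mu)\,d\mu .
\end{equation}

Since $\beta_n/\psi$ is a polynomial of degree at most $2n$, the sum $\sum_{n<j}\beta_n\kappa^{2n}$ is positive wherever $\kappa(1+|x|)\le c_j$. The complementary region contributes $O(\kappa^j)$ to $m$, by Gaussian decay. So does the Taylor remainder. Hence $A_j:=\sup_{(0,K]}m(\kappa)/\kappa^j$ is finite for every $j$. By \eqref{Gronwall},
$$A_j\le\frac{C_K}{(j+1)(j+2)}\,A_j ,$$
and taking $j$ large gives $m\equiv0$. This proves the claim.

Pairing \eqref{Volterra} with $\psi$ now gives $\la\psi,B(K)\ra_x>0$. The integrand defining $\alpha(K)$ is therefore nonnegative, and it is positive near $\mu=0$. So $\alpha(K)>0$. Thus $\alpha$ has no first positive zero, and we conclude that $\alpha>0$ and $B\ge0$ on $(0,\infty)$.

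\smallskip
{\it Step 2. Growth.} Choose $\varepsilon\in(0,1)$ and a nonzero function $0\le\chi\in C_c^\infty(\{1<|x|<2\})$ such that $B(\mu)\ge\chi$ for $0\le\mu\le\varepsilon$. Put $\Theta(\kappa):=\la\chi,B(\kappa)\ra_x$. For $\kappa\ge1$ we discard nonnegative terms in \eqref{Volterra} and find
\begin{gather*}
\alpha(\kappa)\ge\int_0^\varepsilon\Theta(\kappa-\mu)\,d\mu,\\
\Theta(\kappa)\ge2\la\chi,(H+\kappa^2)^{-1}\chi\ra_x\,I_0(\kappa-1)\int_0^\varepsilon\alpha(\kappa-\mu)\,d\mu>0 .
\end{gather*}
By the Cauchy--Schwarz inequality,
$$\la\chi,(H+\kappa^2)^{-1}\chi\ra_x\ge\frac{\|\chi\|_2^4}{\la\chi,(H+\kappa^2)\chi\ra_x}\ge c\kappa^{-2}.$$
Since $I_0(\kappa)\sim e^\kappa/\sqrt{2\pi\kappa}$, we obtain for all large $\kappa$ that
\begin{equation}\label{renewal}
\Theta(\kappa)\ge e^{\kappa/2}\int_0^\varepsilon\!\!\int_0^\varepsilon\Theta(\kappa-\mu-\mu')\,d\mu\,d\mu' .
\end{equation}

Suppose that $K$ is large, that $\Theta\ge c_0>0$ on $[K-2\varepsilon,K]$, and that $b\ge0$ satisfies $e^{K/2}\big(\int_0^\varepsilon e^{-b\mu}d\mu\big)^2>1$. Then
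$$\Theta(\kappa)\ge c_0e^{b(\kappa-K)}\qquad\text{for all }\kappa\ge K-2\varepsilon .$$
Indeed, if this inequality holds up to some $\kappa\ge K$, then \eqref{renewal} makes it strict at $\kappa$, so it persists by continuity.

Taking $b=0$ shows that $\Theta\ge c_0>0$ on a half-line. For large $K$ we may then take $b=e^{K/5}$, which gives $\Theta(K+1)\ge c_0\exp(e^{K/5})$. Hence $B$ has infinite order. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.} By \eqref{coef}, the upper limit in \eqref{order} is at most $2$. By Lemmas \ref{finite} and \ref{infinite}, $\sum t^nW_n(0)$ is not of class $\mathcal G_p$ in $L^2(\R^3)$ for any $p<2$. This proves \eqref{order} for $\delta=0$.

Suppose that \eqref{order} fails on a subset of $(0,\delta_0)$ of positive measure. Then there are $p<2$, $C>0$ and a compact set $K\subset(0,\delta_0)$ of positive measure such that $\|W_n(\delta)\|_2\le C^{n+1}(n!)^p$ for all $n$ and all $\delta\in K$. The set $K$ is not polar, so its harmonic measure $\vartheta$ in $\{|\delta|<\delta_0\}\setminus K$, seen from $0$, is positive. Apply the two-constants theorem \cite[Section 4.3]{R} to the subharmonic function $\ln\|W_n(\cdot)\|_2$. With \eqref{coef} it gives
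$$\|W_n(0)\|_2\le C^{n+1}(n!)^{\vartheta p+2(1-\vartheta)},$$
which contradicts the case $\delta=0$. Since $\Om\mapsto\delta$ is a diffeomorphism, the divergence for almost every large $\Om$ follows.

Finally, \eqref{rem} with $N+1$ terms shows that
$$t^{-N}\Big(w_\Om-\sum_{n<N}t^nW_n(\delta)\Big)\to W_N(0)\qquad\text{as }\Om\to+\infty .$$
If \eqref{rem} held with $(N!)^p$ for some $p<2$, we would get $\|W_N(0)\|_2\le C^{N+1}(N!)^p$ for all $N$. This again contradicts the case $\delta=0$. \qed

\end{document}
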